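\documentclass[11pt]{article}

\usepackage[numbers]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\Large Optimal Estimation of Functional ARCH and GARCH Models\\[.5ex]
without Moments or Stationarity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
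\end{center}
\bigskip

\begin{small}
\noindent{\bf Abstract}\\[1ex]
Functional ARCH and GARCH models describe intraday volatility curves through integral kernels. The known rates for estimating these kernels require stationarity and moments of high order, and they have not been shown to be optimal. We determine the minimax rates for the ARCH kernel, for the volatility curves and for the GARCH kernel of the first order model. One data driven procedure attains all three, with no logarithmic loss and without knowing the smoothness of the kernels or of the innovations. The observations need not have any moments, and the rates are the same for stationary and for explosive processes. We also give a closed form estimator which is consistent for identifiable, strictly stationary models of any order with arbitrary square integrable kernels.
\end{small}

\section{Introduction}\label{s:intro}

The functional ARCH model of H\"ormann, Horv\'ath and Reeder~\cite{hhr} treats the returns of one trading day as a curve, whose variance function is an integral transform of the squared curve of the day before. The main parameter is a kernel, and recovering it from data is an ill-posed inverse problem. In \cite{hhr} a fixed $K$-dimensional projection of the kernel is estimated, assuming that the returns have moments of order eight. Its authors note that a weaker moment condition would be desirable, and that the right $K$ depends on eigenvalues whose decay is unknown.

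The scalar theory shows what one may hope for. There the quasi-likelihood estimator attains the optimal rate although the observations may have almost no moments (Berkes et al.~\cite{bhk}, Francq and Zako\"{\i}an~\cite{fz04}). For the dynamic parameters it does so even if the process is explosive (Jensen and Rahbek~\cite{jr}, Francq and Zako\"{\i}an~\cite{fz12}). Moment estimators behave quite differently: the sample autocorrelations of the squares have random limits once the fourth moment is infinite (Davis and Mikosch~\cite{dm}).

In the functional case the following is known. H\"ormann and Kidzi\'nski~\cite{hk} obtained consistency for the whole ARCH kernel under the moment conditions of \cite{hhr}. Aue et al.~\cite{ahp} introduced the functional GARCH model and studied least squares for kernels in a finite dimensional space. Cerovecki et al.~\cite{cfhz} proposed a quasi-likelihood method which avoids moment conditions on the observations. It is asymptotically normal for finite dimensional parameters. They also prove consistency, without a rate, for an infinite expansion with coefficients in a given compact set. K\"uhnert~\cite{kuehnert} and K\"uhnert et al.~\cite{kra} derived upper bounds for Yule--Walker estimators of complete operators. These rest on root-$N$ consistent sample covariance operators, which for the squared curves brings back stationarity and high moments. Minimax results exist for functional regression (Hall and Horowitz~\cite{hh}, Cardot and Johannes~\cite{cj}) and for prediction in the stationary linear autoregressive model (Mas and Roche~\cite{mr}). We know of none for a functional volatility model, and of no estimation theory for its nonstationary versions.

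In this paper we find the optimal rates. Suppose that the covariance operator of the squared innovations has eigenvalues of order $j^{-2a}$, in the sense of Assumption~\ref{a:main}, and that the kernel to be estimated has Sobolev smoothness $s$. For $N$ curves the minimax rates in Hilbert--Schmidt norm are
\begin{equation}\label{e:rates}
N^{-\frac{s}{2s+2a+1}}\quad\text{for the ARCH kernel},\qquad
N^{-\frac{s}{2s+2a+2b+1}}\quad\text{for the GARCH kernel}.
\end{equation}
The second rate concerns the GARCH(1,1) model in which the ARCH operator smooths by $b$ derivatives. We also find the optimal rate for forecasting the volatility curve. Our estimator uses none of $s$, $a$, $b$. We need fourth moments of the innovations, as in the scalar theory, but no moments of the observations and no stationarity. The first rate in \eqref{e:rates} is that of functional regression with independent data. So neither heavy tails nor explosive growth affect the rate.

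The usual route, concentration of the sample covariance operator, is closed to us. In the generality considered that operator has no population counterpart, and even simple stationary models fail to be mixing (Section~\ref{s:example}). We divide each observation by a weighted sum of past norms, as in the self-weighted estimators of Horv\'ath and Liese~\cite{hl} and Ling~\cite{ling}. We then forecast sequentially, using estimates which are a few days out of date. The cumulative forecast error is controlled by martingale arguments alone. Because of the delay, fresh innovations act as a random probe of the estimation error, so that small forecast errors force small errors in the kernels.

Section~\ref{s:model} describes the model and the assumptions. Section~\ref{s:estimation} contains the estimators and the main theorems, and Section~\ref{s:example} gives an example. All proofs are in Section~\ref{s:proofs}.

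We use the following notation. The space $\cH=L^2[0,1]$ has norm $\|\cdot\|$ and the basis $e_1=1$, $e_j(t)=\sqrt2\cos((j-1)\pi t)$, $j\ge2$. By $P_J$ we denote the projection onto the span of $\{e_j: j\le J\}$. For real $r$ we put $\|f\|_r^2=\sum_j j^{2r}\ip{f}{e_j}^2$, and for $r\geq 0$ we let $\cH^r=\{f:\|f\|_r<\infty\}$. Thus $\cH^1$ is the usual Sobolev space, and $\cH^r$ embeds in $\mathcal C[0,1]$ if $r>1/2$. Kernels and their operators are identified. We write $\|\cdot\|_\cL$ and $\|\cdot\|_\cS$ for the operator and Hilbert--Schmidt norms, and
$$
\|A\|_{\cS,r}^2=\sum_i\|A^*e_i\|_r^2=\int\|A(t,\cdot)\|_r^2\,dt .
$$
Note that $\|BA\|_{\cS,r}\le\|B\|_\cL\|A\|_{\cS,r}$. The operator $z\mapsto\ip{g}{z}f$ is denoted by $f\otimes g$. We say that $Z_N=O_P(c_N)$ uniformly over a class of models if $\limsup_N\sup P(Z_N>yc_N)\to0$ as $y\to\infty$, the supremum being taken over the class.

\section{The functional GARCH model}\label{s:model}

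Let $\{\cF_k\}$ be a filtration. The innovations $\varepsilon_k$ are identically distributed random functions such that $\varepsilon_k$ is $\cF_k$-measurable and independent of $\cF_{k-1}$. Throughout,
$$
E\varepsilon_k^2(t)=1\quad\text{for all }t,\qquad \kappa=\sup_tE\varepsilon_k^4(t)<\infty .
$$

\begin{Definition}\label{d:garch}
Let $\delta\in\cH$ be non-negative and let $\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q$ be non-negative square integrable kernels. A functional GARCH$(p,q)$ process is given by
\begin{equation}\label{e:garch}
y_k=\sigma_k\varepsilon_k,\qquad
\sigma_k^2=\delta+\sum_{i=1}^p\alpha_i(y_{k-i}^2)+\sum_{j=1}^q\beta_j(\sigma_{k-j}^2),\qquad k\ge1,
\end{equation}
where the initial values $y_k^2,\sigma_k^2\in\cH$, $k\le0$, are $\cF_0$-measurable. It is called stationary if \eqref{e:garch} holds for all $k\in\mathbb Z$, with $\cF_{k-1}$-measurable $\sigma_k$, and $\{(y_k,\sigma_k)\}$ is strictly stationary and ergodic.
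\end{Definition}

The model of \cite{hhr} is the case $p=1$, $q=0$. Its kernel, called $\beta$ there, is our $\alpha_1$. We abbreviate
$$
X_k=y_k^2,\qquad h_k=\sigma_k^2,\qquad \eta_k=\varepsilon_k^2,
$$
and we observe $X_1,\dots,X_N$. A number $0<\rho<1$ is fixed once and for all, and we assume that
$$
\Big(I-\sum_j\beta_jz^j\Big)^{-1}=\sum_{m\ge0}B_mz^m\quad\text{with}\quad\|B_m\|_\cL\le C\rho_0^m\quad\text{for some }0<\rho_0<\rho .
$$
For $q=1$ this says that $\beta_1$ has spectral radius less than $\rho$. For $q=0$ it is no restriction. A known bound of this kind is also used in the scalar theory \cite{bhk}. Nothing is assumed about the size of the $\alpha_i$.

Put $\psi_\ell=\sum_{i\le\min(p,\ell)}B_{\ell-i}\alpha_i$ and $\delta_\infty=\sum_mB_m\delta$. Solving \eqref{e:garch} gives
\begin{equation}\label{e:archinf}
X_k=h_k\eta_k,\qquad h_k=\delta_\infty+\sum_{\ell=1}^{k-1}\psi_\ell(X_{k-\ell})+\zeta_k,\qquad k\ge1 .
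\end{equation}
Here $\zeta_k=\sum_{m<k}B_m\iota_{k-m}-\sum_{m\ge k}B_m\delta$, where $\iota_k$ collects the terms of \eqref{e:garch} that contain initial values. Thus $\zeta_k$ is $\cF_0$-measurable, and $\|\zeta_k\|$ and $\|\psi_k\|_\cS$ are $O(\rho_0^k)$. If $q=0$ then $\psi_\ell=\alpha_\ell$ for $\ell\le p$. If $p=q=1$ we drop the indices of $\alpha_1,\beta_1$, and $\psi_\ell=\beta^{\ell-1}\alpha$.

Our normalization and our vector of regressors are
\begin{equation}\label{e:DU}
D_k=1+\sum_{\ell=1}^{k-1}\rho^\ell\|X_{k-\ell}\|,\qquad
U_k=\frac1{D_k}\big(1,\rho X_{k-1},\dots,\rho^{k-1}X_1,0,0,\dots\big)\in\mathbb R\times\ell^2(\cH).
\end{equation}
They satisfy
\begin{equation}\label{e:Dprop}
\|U_k\|\le1,\qquad D_k\ge\rho^\ell D_{k-\ell},\qquad D_{k+1}\le D_k+\|X_k\| .
\end{equation}

The rates will be proved for all processes of the form \eqref{e:archinf}, with $\cF_0$-measurable $\zeta_k$, that satisfy the next assumption. In it $a>1/2$, $M\ge1$, $0<\rho_0<\rho$, and $\tau$ is a function with $\tau(x)\to0$ as $x\to\infty$.

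\begin{Assumption}\label{a:main}
\begin{description}
\item[(a)] For all $f\in\cH$ and $z\in\mathbb R$,
$$
E\ip{f}{\eta_1}^2\le M\|f\|_{-a}^2,\qquad P\big(|\ip{f}{\eta_1}-z|\ge\|f\|_{-a}/M\big)\ge1/M .
$$
\item[(b)] We have $\|\delta_\infty\|_a\le M$, $\|\psi_\ell f\|_a\le M\rho_0^\ell\|f\|$ for all $f\in\cH$, and $\|\zeta_k\|_a\le\xi\rho_0^k$, where $\xi$ is $\cF_0$-measurable and $P(\xi>x)\le\tau(x)$.
\item[(c)] For all $k\ge1$ and $x>0$, $P\big(D_k>x\inf_th_k(t)\big)\le\tau(x)$.
\end{description}
\end{Assumption}

The class of these processes is denoted by $\cP=\cP(a,M,\rho_0,\tau)$. Part (a) fixes the roughness of the innovations. Part (b) says that the volatility is smoother than the noise. Since $B_m=\sum_j\beta_jB_{m-j}$ for $m\ge1$, it holds with suitable $M$ and $\tau$ for every GARCH process such that $\delta\in\cH^a$ and all $\alpha_i,\beta_j$ are bounded from $\cH$ to $\cH^a$. Part (c) says that $D_k$ has the order of magnitude of $h_k$. It does not bound either of them. The following propositions verify (a) and (c).

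Let $K_a(t,u)=\sum_jj^{-2a}e_j(t)e_j(u)$, so that $\ip{f}{K_af}=\|f\|_{-a}^2$.

\begin{Proposition}\label{p:innov}
Assumption~\ref{a:main}(a) holds for some $M$ in each of the following cases.
\begin{description}
\item[(i)] $\varepsilon_1$ is a centered Gaussian process with unit variance whose covariance operator lies between two positive multiples of $K_a$.
\item[(ii)] $\eta_1(t)=\exp(G(t)-K_a(t,t)/2)$, where $G$ is a centered Gaussian process with covariance $K_a$.
\end{description}
In both cases $E\ip{f}{\eta_1}^4\le C\|f\|_{-a}^4$.
\end{Proposition}

\begin{Proposition}\label{p:tight}
Consider a GARCH process with $0<\inf\delta\le\sup\delta<\infty$. Assumption~\ref{a:main}(c) holds for some $\tau$ in each of the following cases.
\begin{description}
\item[(i)] The process is stationary.
\item[(ii)] $p=q=1$, the initial values are zero, the kernel $\alpha$ lies between two positive constants, and $\beta$ either does so too or vanishes.
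\end{description}
\end{Proposition}

Case (ii) includes every value of the top Lyapunov exponent, so it covers stable, critical and explosive models.

\section{Estimation}\label{s:estimation}

\subsection{Consistency}

We begin with a result that needs no smoothness and does not use Assumption~\ref{a:main}. Put $Y_k=X_k/D_k$. The ridge regression of $Y_k$ on vectors $W_k$ with penalty $\lambda$ is the operator
$$
\Big(\sum_kY_k\otimes W_k\Big)\Big(\sum_kW_k\otimes W_k+\lambda I\Big)^{-1}.
$$
We apply it twice, in the spirit of Hannan and Rissanen~\cite{hr}. Let $\hat\Psi$ be the ridge regression on $U_k$, $1\le k\le N$, with penalty $N^{1/2}$, and set $\check h_k=D_k\hat\Psi U_k$. Let $\hat\Theta$ be the ridge regression on
$$
\hat W_k=D_k^{-1}\big(1,X_{k-1},\dots,X_{k-p},\check h_{k-1},\dots,\check h_{k-q}\big),\qquad \max(p,q)<k\le N,
$$
with penalty $N^{4/5}$. It estimates $\Theta=(\delta,\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)$, viewed as an operator from $\mathbb R\times\cH^{p+q}$ to $\cH$.

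A stationary model is called \emph{identifiable} if
\begin{equation}\label{e:ident}
c+\sum_{i=1}^p\ip{f_i}{X_{-i}}+\sum_{j=1}^q\ip{f_j'}{h_{-j}}=0\quad\text{a.s.}
\end{equation}
forces $c$ and all $f_i,f_j'$ to vanish. Otherwise one can add an operator of rank one to $\Theta$ without changing \eqref{e:garch}.

\begin{Theorem}\label{th:cons}
For every stationary identifiable GARCH$(p,q)$ process, $\|\hat\Theta-\Theta\|_\cS\to0$ in probability. If $\delta>0$ a.e.\ and $\mathrm{Var}\int f\eta_1>0$ for all nonzero $f\in L^1[0,1]$, then every stationary ARCH$(p)$ model is identifiable, and so is every stationary GARCH$(1,1)$ model in which $\alpha$ has dense range.
\end{Theorem}

\subsection{An adaptive estimator}\label{ss:adaptive}

Fix the number $L\ge1$ of operators $\psi_1,\dots,\psi_L$ to be estimated. Put
$$
N_0=\lfloor N/2\rfloor,\qquad \cK=\{N_0+L+1,\dots,N\},\qquad \Lambda=\log N,
$$
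and let $\cJ$ be the set of powers of two in $[1,N]$. For $k\in\cK$ let $\cK_k$ consist of the $l\in\cK$ with $l<k$ and $l\equiv k$ modulo $L+1$. An element $\theta$ of $\mathbb R\times\ell^2(\cH)$ has components $\theta_0\in\mathbb R$ and $\theta_\ell\in\cH$, and coordinates $\theta_0$ and $\theta_{\ell j}=\ip{\theta_\ell}{e_j}$.

\medskip\noindent\emph{Step 1: roughness.} With $m=\lceil N^{1/2}\rceil$ define $\hat a$ by
$$
m^{-2\hat a}=\frac1{N_0}\sum_{k\le N_0}\ip{X_k}{e_m}^2/D_k^2 ,
$$
and let $\hat a=1$ if the sum is zero. Put $Y_{ki}=i^{\hat a}\ip{X_k}{e_i}/D_k$ for $i\le N$.

\medskip\noindent\emph{Step 2: delayed ridge regressions.} For $J\in\cJ$ let $I_J=\{0\}\cup\{(\ell,j):j\ell^2\le J\}$ and
$$
v_0=1,\qquad v_{\ell j}=\min\Big\{1,\;N^{-1}j^{2\hat a}\exp\sqrt{J/(j\ell^2)}\Big\}.
$$
For $k\in\cK$ and $i\le N$ let $\hat\theta^{kiJ}$ minimize
$$
\sum_{l\in\cK_k}\big(Y_{li}-\ip{\theta}{U_l}\big)^2+\sum_{n\in I_J}\theta_n^2/v_n
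$$
among all $\theta$ whose coordinates outside $I_J$ vanish. Let $f_{kiJ}$ be $\ip{\hat\theta^{kiJ}}{U_k}$ truncated to $[-\Lambda,\Lambda]$.

\medskip\noindent\emph{Step 3: aggregation.} Put $\varphi(z)=1+z+z^2/2$. Define probability weights on $\cJ$ recursively by
$$
\pi_{kiJ}\propto\prod_{l\in\cK_k}\varphi(z_{liJ}),\qquad
z_{liJ}=\frac1{24\Lambda^2}\Big\{\sum_{J'}\pi_{liJ'}(Y_{li}-f_{liJ'})^2-(Y_{li}-f_{liJ})^2\Big\}.
$$
The volatility forecast and the operator estimates of day $k$ are
$$
\hat h_k=D_k\sum_{i\le N}\sum_J i^{-\hat a}\pi_{kiJ}f_{kiJ}\,e_i,\qquad
\tilde\psi_{k\ell}=\rho^\ell\sum_{i\le N}\sum_J i^{-\hat a}\pi_{kiJ}\;e_i\otimes\Pi\big(\hat\theta^{kiJ}_\ell\big),\quad\ell\le L,
$$
where $\Pi$ is the radial projection onto $\{f:\|f\|_{-\hat a}\le\Lambda\}$.

\medskip\noindent\emph{Step 4: a median.} Regard $(\tilde\psi_{k1},\dots,\tilde\psi_{kL})$, $k\in\cK$, as points in the norm $(\sum_\ell\|\cdot\|_{\cS,-\hat a}^2)^{1/2}$. Around each point draw the smallest closed ball containing more than half of the points. Let $(\tilde\psi_1,\dots,\tilde\psi_L)$ be the center of a ball of least radius.

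\medskip\noindent\emph{Step 5: choice of dimension.} For operators $\tilde Q,\tilde T$ let $\mathcal R(\tilde Q,\tilde T)$ be the operator $B$ of a pair $(B,J)$ that minimizes
\begin{equation}\label{e:select}
\|\tilde Q-B\tilde T\|_{\cS,-\hat a}^2+J/N\qquad\text{subject to }1\le J\le N,\ B=BP_J .
\end{equation}
Ties are broken in any measurable way. Our estimators are
$$
\hat\psi_\ell=\mathcal R(\tilde\psi_\ell,I),\qquad\text{and, if }L\ge2,\qquad\hat\beta=\mathcal R(\tilde\psi_2,\tilde\psi_1).
$$

\medskip
The procedure consists of finitely many linear least squares problems, and its only inputs are the data, $\rho$ and $L$. Taking positive parts of $\hat h_k$, $\hat\psi_\ell$ and $\hat\beta$ can only reduce their errors. Several ingredients are borrowed. Sequential ridge regression goes back to Lai and Wei~\cite{lw} and Vovk~\cite{vovk}, the function $\varphi$ to Catoni~\cite{catoni}, and the median to Nemirovsky and Yudin~\cite{ny}. Separate tuning of the output coordinates appears in Jin et al.~\cite{jlby} for independent data.

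We measure forecasts by
$$
V_N=\frac1N\sum_{k\in\cK}\frac{\|\hat h_k-h_k\|^2}{D_k^2}.
$$
By Assumption~\ref{a:main}(b) and (c) the ratios $D_k/\|h_k\|$ and $\|h_k\|/D_k$ are tight, so $V_N$ is a relative error. For $s>0$ let $\cP_s$ be the subclass of $\cP$ defined by
$$
\|\psi_\ell\|_{\cS,s}\le M\rho_0^\ell,\qquad\ell\ge1 .
$$
In a GARCH$(p,q)$ model this holds for some $M$ as soon as all $\|\alpha_i\|_{\cS,s}$ are finite.

\begin{Theorem}\label{th:arch}
For all $a>1/2$ and $s>0$ we have, uniformly over $\cP_s$,
$$
\max_{\ell\le L}\|\hat\psi_\ell-\psi_\ell\|_\cS=O_P\Big(N^{-\frac{s}{2s+2a+1}}\Big)
\qquad\text{and}\qquad
V_N=O_P\Big(N^{-\frac{2s+2a}{2s+2a+1}}\Big).
$$
\end{Theorem}

This covers all kernels of an ARCH$(p)$ model, and the kernel $\alpha_1$ and the volatility of a GARCH$(p,q)$ model.

The GARCH kernel is harder to estimate. It acts on $h_{k-1}$, which is not observed and whose fluctuations have already been smoothed by $\alpha$. If $\alpha$ smooths too much, $\beta$ is not even identifiable. For $s,b>0$ let $\cG_{s,b}$ be the class of GARCH$(1,1)$ processes in $\cP$ such that $\|\beta\|_{\cS,s}\le M$, $\|\beta^\ell\|_\cL\le M\rho_0^\ell$ for $\ell\geq 0$, and, for all $f\in\cH$,
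\begin{equation}\label{e:link}
M^{-1}\|f\|_{-a-b}\le\|\alpha^*f\|_{-a}\le M\|f\|_{-a-b},\qquad\|\alpha^*f\|_{s+b}\le M\|f\|_s .
\end{equation}
Conditions of this form are called link conditions, cf.\ \cite{cj}. They do not require any operators to commute.

\begin{Theorem}\label{th:garch}
For all $a\ge1$ and $s,b>0$ we have, uniformly over $\cG_{s,b}$,
$$
\|\hat\beta-\beta\|_\cS=O_P\Big(N^{-\frac{s}{2s+2a+2b+1}}\Big).
$$
\end{Theorem}

\subsection{Optimality}

None of the three rates can be improved. In the next theorem the infima are over all estimators based on the sample.

\begin{Theorem}\label{th:lower}
Let $a>1/2$, $s>0$, $b>a+1/2$ and $0<\rho_0<\rho$. If $M$ is large enough and $\tau(x)=M/x$, then there is $c_*>0$ such that for all large $N$ each of
$$
\inf_{\hat\psi_1}\sup_{\cP_s}P\Big(\|\hat\psi_1-\psi_1\|_\cS\ge c_*N^{-\frac{s}{2s+2a+1}}\Big),\qquad
\inf_{\{\hat h_k\}}\sup_{\cP_s}P\Big(V_N\ge c_*N^{-\frac{2s+2a}{2s+2a+1}}\Big),
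$$
$$
\inf_{\hat\beta}\sup_{\cG_{s,b}}P\Big(\|\hat\beta-\beta\|_\cS\ge c_*N^{-\frac{s}{2s+2a+2b+1}}\Big)
$$
is at least $1/2$. This remains true if $\delta$, the initial values and the law of the innovations are known, and if $\cP_s$ is restricted to ARCH$(1)$ processes. It also remains true under either one of the following further restrictions:
\begin{description}
\item[(S)] $\sup_kE\|y_k^2\|^2<\infty$;
\item[(E)] $\inf_t\sigma_k^2(t)\to\infty$ exponentially fast, almost surely.
\end{description}
\end{Theorem}

We point out three limits of these results. The lower bounds concern classes in which the law of the innovations is arbitrary subject to Assumption~\ref{a:main}(a), and particular laws may allow faster rates. For the GARCH kernels of models of order higher than $(1,1)$ we prove only consistency. The intercept is treated only in Theorem~\ref{th:cons}; in explosive models it cannot be estimated consistently even in the scalar case \cite{fz12}.

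\section{An example}\label{s:example}

The empirical section of \cite{hhr} and the simulations of \cite{ahp} use as innovation a stationary Ornstein--Uhlenbeck process, with covariance $e^{-\vartheta|t-u|}$ for some $\vartheta>0$. Its reproducing kernel Hilbert space is $\cH^1$ with an equivalent norm. So Proposition~\ref{p:innov}(i) applies with $a=1$. Let $\delta\in\cH^1$ be positive and take zero initial values.

For any positive, continuously differentiable ARCH$(1)$ kernel $\alpha$ with $\|\alpha\|_{\cS,s}<\infty$, however large, Theorem~\ref{th:arch} gives
$$
\|\hat\psi_1-\alpha\|_\cS=O_P\big(N^{-s/(2s+3)}\big).
$$
For comparison, the bound of \cite{kra} for a stationary autoregression with eigenvalues of order $j^{-2}$, and smoothness $s$ measured in the eigenbasis, is $N^{-s/(2s+13)}$.

Next let $c>0$ and
\begin{equation}\label{e:green}
\alpha(t,u)=c\,\cosh(\min(t,u))\cosh(1-\max(t,u))/\sinh1 .
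\end{equation}
Then $\alpha e_j=c\,e_j/(1+\pi^2(j-1)^2)$, so \eqref{e:link} holds with $b=2$. If $\beta$ is a positive, continuously differentiable kernel with spectral radius less than $\rho$, then Theorem~\ref{th:garch} applies with $s=1$. It gives $\|\hat\beta-\beta\|_\cS=O_P(N^{-1/9})$ for every $c>0$. As $c$ grows, the process passes from the stable to the explosive regime.

Finally, take a stationary ARCH$(1)$ process with the kernel \eqref{e:green}. As $\sigma_k\in\cH^1$, the quadratic variation of $y_k$ on $[0,t]$ is $2\vartheta\int_0^t\sigma_k^2$. Hence $y_k$ determines $\sigma_k^2$. Since $\alpha$ is injective, $\sigma_k^2$ determines $y_{k-1}^2$. The quadratic variation of the latter is $8\vartheta\int_0^ty_{k-1}^2\sigma_{k-1}^2$, which determines $\sigma_{k-1}^2$, and so on. Thus $y_0^2$ is a function of $y_k$ for every $k\ge1$, and the process is not strongly mixing. This also shows that completely observed Gaussian curves carry more information than the least favorable, log-normal, ones used in Theorem~\ref{th:lower}.

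\section{Proofs}\label{s:proofs}

Positive constants $c,C$ may change from line to line. We first collect some tools.

\begin{Lemma}\label{l:sobolev}
Let $a>1/2$, and let $K_a^m$ be the pointwise power of the kernel $K_a$.
\begin{description}
\item[(i)] For $m\ge1$ we have $\|f\|_{-a}^2\le\ip{f}{K_a^mf}\le C^m\|f\|_{-a}^2$.
\item[(ii)] $\|fg\|_{-a}\le C\|g\|_a\|f\|_{-a}$.
\item[(iii)] If $\|g\|_a\le x$ and $\inf g\ge1/x$, then $\|1/g\|_a\le C(x)$.
\end{description}
\end{Lemma}

\begin{proof}
The product $e_je_l$ is a combination of $e_{j+l-1}$ and $e_{|j-l|+1}$ with coefficients in $[0,1]$. If $j+l-1=n$ or $|j-l|+1=n$, then $\max(j,l)\ge n/2$, and there are at most four such pairs for each value of $\min(j,l)$. Hence
\begin{equation}\label{e:square}
\ip{f}{K_a^2f}=\sum_{j,l}(jl)^{-2a}\ip{f}{e_je_l}^2\le C\|f\|_{-a}^2 .
\end{equation}
The kernel $K_a-1$ is non-negative definite, and so are products of non-negative definite kernels. Thus (i) follows from \eqref{e:square} by induction. For (ii), combine \eqref{e:square} with $\ip{fg}{e_j}^2\le\|g\|_a^2\sum_ll^{-2a}\ip{f}{e_je_l}^2$. For (iii), note that $\cH^a$ is the even part of the Sobolev space of $2$-periodic functions. When $a>1/2$, composition with a fixed smooth function maps bounded subsets of that space to bounded subsets (Runst and Sickel~\cite[Chapter 5]{rs}).
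\end{proof}

\begin{Lemma}\label{l:tempered}
If $F_k\ge1$ is strictly stationary and $E(F_1/F_0)<\infty$, then $\ell^{-1}\log F_{-\ell}\to0$ a.s.
\end{Lemma}

\begin{proof}
The increments of $\log F_k$ have integrable positive parts. By the ergodic theorem $\ell^{-1}(\log F_0-\log F_{-\ell})$ converges a.s.\ in $[-\infty,\infty)$. By stationarity it tends to $0$ in probability.
\end{proof}

We shall also use the following consequence of Azuma's inequality. Let $G_k\in\cF_{k-1}$ and $A_k\in\cF_k$ be events with $P(A_k|\cF_{k-1})\ge w$ on $G_k$. Then for sums over $n$ consecutive days,
\begin{equation}\label{e:azuma}
P\Big(\sum1_{G_k}\ge n/2,\ \sum1_{A_k}\le wn/4\Big)\le e^{-w^2n/32}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:innov}]
We use hypercontractivity: on the $m$-th Wiener chaos the $L^4$ norm is at most $3^{m/2}$ times the $L^2$ norm (Janson~\cite[Theorem 5.10]{janson}). The mean of $\ip{f}{\eta_1}$ is $\ip{f}{e_1}$, which is at most $\|f\|_{-a}$ in modulus. In case (i) the centered variable lies in the second chaos, and the covariance kernel of $\eta_1$ is twice the square of that of $\varepsilon_1$. It therefore lies between two multiples of $K_a^2$. In case (ii) the component in the $m$-th chaos has variance $\ip{f}{K_a^mf}/m!$. In both cases Lemma~\ref{l:sobolev}(i) gives
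$$
\mathrm{Var}\ip{f}{\eta_1}\ge c\|f\|_{-a}^2,\qquad E\ip{f}{\eta_1}^4\le C\|f\|_{-a}^4 .
$$
So $Z=\ip{f}{\eta_1}-z$ satisfies $EZ^2\ge c\|f\|_{-a}^2$ and $EZ^4\le C(EZ^2)^2$. The Paley--Zygmund inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
(i) Let $F_k=1+\sum_{i\le p}\|X_{k-i}\|+\sum_{j\le q}\|h_{k-j}\|$. Then $\|h_k\|\le CF_k$ and $E(\|X_k\|\,|\,\cF_{k-1})\le\kappa^{1/2}\|h_k\|$, so Lemma~\ref{l:tempered} applies. Hence for every stationary process
\begin{equation}\label{e:Dcirc}
D_k^\circ=1+\sum_{\ell\ge1}\rho^\ell\|X_{k-\ell}\|<\infty\quad\text{a.s.}
\end{equation}
The claim follows from $D_k\le D_k^\circ$ and $h_k\ge\delta$.

(ii) Extend $\{\eta_k\}$ to an i.i.d.\ sequence indexed by $\mathbb Z$. We have $h_{k+1}=\delta+A_kh_k$, where $A_k(t,u)=\alpha(t,u)\eta_k(u)+\beta(t,u)$. Since $A_k(t,u)\le CA_k(t',u)$ for all $t,t'$, we get $\sup A_kf\le C\inf A_kf$ for $f\ge0$, and $\sup h_k\le C\inf h_k$. For $m<k$ let $T_{m,k}=\sup A_{k-1}\cdots A_m1$. This is the norm of the product on $L^\infty$, so it is submultiplicative. By Kingman's theorem~\cite{kingman}, $\ell^{-1}\log T_{-\ell,0}$ converges a.s.\ to a constant $\gamma\in[-\infty,\infty)$.

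If $\gamma<0$, then $F_k=1+\sum_{m<k}T_{m,k}$ is finite and stationary. It satisfies $h_k\le CF_k$ and $F_{k+1}\le1+T_{k,k+1}F_k$. Thus
$$
D_k/\inf h_k\le C+C\sum_{\ell\ge1}\rho^\ell\|\eta_{k-\ell}\|F_{k-\ell},
$$
and the right side is finite by Lemma~\ref{l:tempered}. If $\gamma\ge0$, we use $\inf h_k\ge cT_{k-\ell,k}\sup h_{k-\ell}$ to get
$$
D_k/\inf h_k\le C+C\sum_{\ell\ge1}\rho^\ell\|\eta_{k-\ell}\|/T_{k-\ell,k},
$$
which is finite because $\rho<1$. In both cases the law of the bound does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cons}]
By \eqref{e:archinf}, $\|h_k\|/D_k\le C+\|\zeta_k\|$. So, given $\cF_0$, the $\nu_k=(X_k-h_k)/D_k$ are martingale differences with bounded second moments. We have $Y_k=\Psi U_k+\zeta_k/D_k+\nu_k$, where $\Psi=(\delta_\infty,\rho^{-1}\psi_1,\rho^{-2}\psi_2,\dots)$ is Hilbert--Schmidt. With $G=\sum U_k\otimes U_k$ and $\lambda=N^{1/2}$,
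$$
\hat\Psi-\Psi=\Big\{\sum_k(\nu_k+\zeta_k/D_k)\otimes U_k-\lambda\Psi\Big\}(G+\lambda I)^{-1}.
$$
The term in braces has Hilbert--Schmidt norm $O_P(N^{1/2})$, and $\|(G+\lambda I)^{-1}G^{1/2}\|_\cL\le\lambda^{-1/2}$. Therefore $\sum_k\|(\hat\Psi-\Psi)U_k\|^2=O_P(N^{1/2})$. Define $W_k$ like $\hat W_k$, with $h$ in place of $\check h$. By \eqref{e:Dprop},
$$
\sum_k\|\hat W_k-W_k\|^2=O_P(N^{1/2}),\qquad\|W_k\|\le C+C\sum_{j\le q}\|\zeta_{k-j}\| .
$$
Now $Y_k=\Theta W_k+\nu_k$. With $\hat G=\sum\hat W_k\otimes\hat W_k$ and $\mu=N^{4/5}$,
$$
\hat\Theta-\Theta=\Big\{\sum_k\nu_k\otimes W_k+\sum_k\nu_k\otimes(\hat W_k-W_k)+\sum_k\Theta(W_k-\hat W_k)\otimes\hat W_k-\mu\Theta\Big\}(\hat G+\mu I)^{-1}.
$$
The first sum is $O_P(N^{1/2})$. The other two are $O_P(N^{3/4})$ by the Cauchy--Schwarz inequality. It remains to show that $\mu\Theta(\hat G+\mu I)^{-1}\to0$.

Let $W_k^\circ=W_kD_k/D_k^\circ$, with $D_k^\circ$ from \eqref{e:Dcirc}. This sequence is stationary and ergodic. We have $D_k^\circ-D_k=\rho^{k-1}(D_1^\circ-1)\to0$, so $W_k^\circ-W_k\to0$ a.s. Also $\limsup\|W_k^\circ\|\le C$, so by stationarity $W_k^\circ$ is bounded. The ergodic theorem gives $\|\hat G/N-\Gamma\|_\cL\to0$ in probability, where $\Gamma=E\,W_k^\circ\otimes W_k^\circ$. Identifiability means that $\Gamma$ is injective. Hence the operators $\Phi\Gamma$ with $\|\Phi\|_\cS<\infty$ are dense among the Hilbert--Schmidt operators. Finally,
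$$
\|\mu\Theta(\hat G+\mu I)^{-1}\|_\cS\le\|\Theta-\Phi\Gamma\|_\cS+\|\Phi\|_\cS\big(\|\Gamma-\hat G/N\|_\cL+\mu/N\big).
$$
This proves consistency.

Suppose now that \eqref{e:ident} holds. Given $\cF_{-2}$, the variable $\int f_1h_{-1}\eta_{-1}$ is constant. So $f_1h_{-1}=0$, and $f_1=0$. If $q=0$ we repeat this for $f_2,\dots,f_p$. If $p=q=1$ we substitute $h_{-1}=\delta+\alpha X_{-2}+\beta h_{-2}$. The same argument then gives $\alpha^*f_1'=0$, and so $f_1'=0$.
\end{proof}

The next two lemmas concern sequential prediction. In both, $\{\cG_m\}$ is a filtration and $Y_1,\dots,Y_n$ are adapted real variables. Their conditional means $\mu_m=E(Y_m|\cG_{m-1})$ are bounded, and $\mathrm{Var}(Y_m|\cG_{m-1})\le\sigma^2$. The first lemma is a variant of the classical recursion of \cite{lw}.

\begin{Lemma}\label{l:ridge}
Let $u_m\in\mathbb R^d$ be $\cG_{m-1}$-measurable, and let $v_1,\dots,v_d>0$ satisfy $\sum_jv_ju_{mj}^2\le1$. Let $\hat\theta_m$ minimize $\sum_{l<m}(Y_l-\ip{\theta}{u_l})^2+\sum_j\theta_j^2/v_j$. Then for every $\theta\in\mathbb R^d$,
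$$
\frac12E\sum_m(\ip{\hat\theta_m}{u_m}-\mu_m)^2\le\sum_j\frac{\theta_j^2}{v_j}+E\sum_m(\ip{\theta}{u_m}-\mu_m)^2+\sigma^2\sum_jE\log\Big(1+v_j\sum_mu_{mj}^2\Big).
$$
\end{Lemma}

\begin{proof}
Put $S_m=\mathrm{diag}(1/v_j)+\sum_{l<m}u_l\otimes u_l$, $\Delta_m=\hat\theta_m-\theta$, $Q_m=\ip{\Delta_m}{S_m\Delta_m}$ and $w_m=\ip{u_m}{S_m^{-1}u_m}\le1$. We have $S_{m+1}\Delta_{m+1}=S_m\Delta_m+(Y_m-\ip{\theta}{u_m})u_m$. The Sherman--Morrison formula gives
$$
Q_{m+1}=Q_m+(Y_m-\ip{\theta}{u_m})^2-\frac{(Y_m-\ip{\hat\theta_m}{u_m})^2}{1+w_m}.
$$
Consequently
$$
E(Q_{m+1}|\cG_{m-1})\le Q_m+(\mu_m-\ip{\theta}{u_m})^2-\frac12(\mu_m-\ip{\hat\theta_m}{u_m})^2+\frac{\sigma^2w_m}{1+w_m}.
$$
Now $Q_1=\sum\theta_j^2/v_j$ and $w_m/(1+w_m)\le\log(1+w_m)=\log(\det S_{m+1}/\det S_m)$. Sum over $m$ and bound $\det S_{n+1}$ by the product of the diagonal entries.
\end{proof}

\begin{Lemma}\label{l:agg}
Let $f_{mJ}$, $J\in\cJ$, be $\cG_{m-1}$-measurable, and assume that $|f_{mJ}|$, $|\mu_m|$ and $\sigma$ are at most $\Lambda$. Define $z_{mJ}$ and $\pi_{mJ}\propto\prod_{l<m}\varphi(z_{lJ})$ as in Step 3. Then
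$$
E\sum_m\sum_J\pi_{mJ}(f_{mJ}-\mu_m)^2\le3\min_JE\sum_m(f_{mJ}-\mu_m)^2+48\Lambda^2\log|\cJ| .
$$
\end{Lemma}

\begin{proof}
Since $\varphi(z)\varphi(-z)\ge1$, we have $\log\varphi(z)\ge z-z^2/2$. Since $\sum_J\pi_{mJ}z_{mJ}=0$, the normalizing factor in the $m$-th update is $1+\sum_J\pi_{mJ}z_{mJ}^2/2$. As $\pi_{n+1,J}\le1$, it follows that
\begin{equation}\label{e:potential}
\sum_m\Big(z_{mJ}-\frac12z_{mJ}^2-\frac12\sum_{J'}\pi_{mJ'}z_{mJ'}^2\Big)\le\log|\cJ| .
\end{equation}
Fix $m$, condition on $\cG_{m-1}$ and drop the index $m$. Let $d_J=(f_J-\mu)^2$, $\bar d=\sum\pi_Jd_J$ and $\gamma=1/(24\Lambda^2)$. The variable $\lambda_J=(Y-f_J)^2-(Y-\mu)^2$ has mean $d_J$ and second moment at most $d_J^2+4\sigma^2d_J\le8\Lambda^2d_J$. Moreover $z_J=\gamma(\sum\pi_{J'}\lambda_{J'}-\lambda_J)$. Hence
$$
Ez_J=\gamma(\bar d-d_J),\qquad Ez_J^2\le16\gamma^2\Lambda^2(\bar d+d_J),\qquad\sum_{J'}\pi_{J'}Ez_{J'}^2\le8\gamma^2\Lambda^2\bar d .
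$$
The $m$-th term of \eqref{e:potential} therefore has conditional mean at least $\gamma(\bar d/2-4d_J/3)$.
\end{proof}

We now consider a process in $\cP$ and fix a large number $x$. Constants may depend on $x$, $L$, $\rho$ and the parameters of the classes, but not on $N$ or on the process. Put $g_k=h_k/D_k$, so that $X_k/D_k=g_k\eta_k$. Call day $k$ \emph{good} if $\inf g_k\ge1/x$. This event belongs to $\cF_{k-1}$ and has probability at least $1-\tau(x)$.

On $\{\xi\le x\}$ Assumption~\ref{a:main}(b) gives $\|g_k\|_a\le M+x$. By Lemma~\ref{l:sobolev}, Assumption~\ref{a:main}(a) and \eqref{e:Dprop}, we have on this event
\begin{equation}\label{e:upper}
E\Big(\frac{\rho^{2\ell}\ip{f}{X_{k-\ell}}^2}{D_k^2}\,\Big|\,\cF_{k-\ell-1}\Big)\le M\|fg_{k-\ell}\|_{-a}^2\le C\|f\|_{-a}^2,\qquad0\le\ell<k .
\end{equation}
If in addition day $k$ is good, then $\|f\|_{-a}\le C\|1/g_k\|_a\|fg_k\|_{-a}\le C\|fg_k\|_{-a}$. So for $\cF_{k-1}$-measurable $f$ and $z$,
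\begin{equation}\label{e:small}
P\big(|\ip{f}{X_k}/D_k-z|\ge c\|f\|_{-a}\,\big|\,\cF_{k-1}\big)\ge1/M .
\end{equation}

The following lemma turns forecast errors into parameter errors. It plays the role of the small ball conditions of Mendelson~\cite{mendelson} and Simchowitz et al.~\cite{simchowitz}, but it is applied to a single delayed estimate, so no bound on a sample covariance operator is needed. Let $G_k$ be the event that the days $k-1,\dots,k-L$ are all good.

\begin{Lemma}\label{l:probe}
Let $k>L$, let $\theta\in\mathbb R\times\ell^2(\cH)$ and $w\in\mathbb R$ be $\cF_{k-L-1}$-measurable, and put $Z=\ip{\theta}{U_k}+w/D_k$. On $\{\xi\le x\}$ we have, for every $\lambda>0$,
$$
E\big(\min(Z^2,\lambda^2)\,|\,\cF_{k-L-1}\big)\ge c\,P(G_k|\cF_{k-L-1})\min\Big(\max_{\ell\le L}\|\theta_\ell\|_{-a}^2,\ \lambda^2\Big).
$$
\end{Lemma}

\begin{proof}
Let $0<\epsilon<1$ be chosen below, and let $\ell\in\{1,\dots,L\}$ maximize $\epsilon^\ell\|\theta_\ell\|_{-a}$. This index is $\cF_{k-L-1}$-measurable. With $T=\|\theta_\ell\|_{-a}$ we have $T\ge\epsilon^L\max_{m\le L}\|\theta_m\|_{-a}$, and $\|\theta_m\|_{-a}\le\epsilon T$ for $1\le m<\ell$. Write
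$$
Z=\frac{\rho^\ell D_{k-\ell}}{D_k}\Big(\frac{\ip{\theta_\ell}{X_{k-\ell}}}{D_{k-\ell}}-z\Big)+\sum_{m=1}^{\ell-1}\frac{\rho^m\ip{\theta_m}{X_{k-m}}}{D_k},
$$
where $z$ is $\cF_{k-\ell-1}$-measurable. Condition on $\cF_{k-\ell-1}$ and suppose that day $k-\ell$ is good.

By \eqref{e:small} the bracket is at least $cT$ in modulus with probability at least $1/M$. By \eqref{e:Dprop}, $D_{j+1}\le D_j(1+C\|\eta_j\|)$. Hence $D_k\le CD_{k-\ell}$ except with probability $1/(4M)$. By \eqref{e:upper} the last sum is at most $C\epsilon T$ in modulus except with probability $1/(4M)$. None of these constants depends on $\epsilon$. For small $\epsilon$ we conclude that $|Z|\ge cT$ with conditional probability at least $1/(2M)$. Since day $k-\ell$ is good on $G_k$, the lemma follows.
\end{proof}

We can now prove the bound from which both upper rates are derived.

\begin{Proposition}\label{p:key}
Let $s'\ge0$ and $r=s'+a$, and put
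$$
R_i=\sum_{\ell\ge1}\ell^{2r}\rho^{-\ell}\|\psi_\ell^*e_i\|_{s'},\qquad
\cE_N=\sum_{i\ge1}\inf_{J\ge1}\Big(R_i^2J^{-2r}+\frac{i^{-2a}J}N\Big)+\frac{\log^3N}N .
$$
Then, uniformly over $\cP$, we have $|\hat a-a|=O_P(1/\log N)$ and
$$
V_N+\sum_{\ell\le L}\|\tilde\psi_\ell-\psi_\ell\|_{\cS,-a}^2=O_P(\cE_N).
$$
\end{Proposition}

\begin{proof}
\emph{The estimate of $a$.} By \eqref{e:upper}, $E(m^{-2\hat a};\,\xi\le x)\le Cm^{-2a}$ apart from the case of a vanishing sum in Step 1. At least half of the days $k\le N_0$ are good, except with probability $2\tau(x)$. So by \eqref{e:small} and \eqref{e:azuma}, the average in Step 1 is at least $cm^{-2a}$ except with probability $3\tau(x)+o(1)$. This proves the first claim.

It now suffices to work on the event $\Omega_0=\{\xi\le x,\ |\hat a-a|\log N\le x\}\in\cF_{N_0}$. We write $E'$ for the expectation restricted to $\Omega_0$. On this event $j^{\hat a}\asymp j^a$ for $j\le N$. All estimators involve only $e_1,\dots,e_N$. We may therefore read $j^{\hat a}$ as $j^a$ for $j>N$, which makes $\|\cdot\|_{-\hat a}$ equivalent to $\|\cdot\|_{-a}$. We take $N$ so large that the constants below are at most $\Lambda/2$.

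\emph{One coordinate and one $J$.} Fix $i\le N$. For $k\in\cK$ the conditional mean of $Y_{ki}$ given $\cF_{k-1}$ is
$$
\mu_{ki}=i^{\hat a}\ip{g_k}{e_i}=\ip{\theta^i}{U_k}+\frac{i^{\hat a}\ip{\zeta_k}{e_i}}{D_k},\qquad
\theta^i=i^{\hat a}\big(\ip{\delta_\infty}{e_i},\rho^{-1}\psi_1^*e_i,\rho^{-2}\psi_2^*e_i,\dots\big).
$$
We have $|\mu_{ki}|\le C$ because $\|g_k\|_a\le C$, and the conditional variance is at most $C$ by \eqref{e:upper}. Assumption~\ref{a:main}(b) gives
\begin{equation}\label{e:rows}
\|\psi_\ell^*e_i\|\le M\rho_0^\ell i^{-a},\qquad\|\theta^i\|\le C,\qquad\sum_ki^{2\hat a}\ip{\zeta_k}{e_i}^2\le C .
\end{equation}
Given $\cF_{N_0}$, we apply Lemma~\ref{l:ridge} to each of the $L+1$ residue classes in $\cK$. This is allowed as $v_n\le1$ and $\|U_k\|\le1$. For $\theta$ we take the restriction of $\theta^i$ to $I_J$. We bound the three terms in turn.

Since $e^{-\sqrt z}\le Cz^{-2r}$, the first term satisfies
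$$
\sum_n\frac{\theta_n^2}{v_n}\le\|\theta^i\|^2+CN\sum_{\ell,j}(\theta^i_{\ell j})^2j^{-2a}\Big(\frac{j\ell^2}J\Big)^{2r}\le C+CNi^{2a}R_i^2J^{-2r}.
$$
By \eqref{e:upper} and Minkowski's inequality,
$$
\big(E'\ip{\theta^i-\theta}{U_k}^2\big)^{1/2}\le Ci^a\sum_\ell\rho^{-\ell}\|(I-P_{J/\ell^2})\psi_\ell^*e_i\|_{-a}\le Ci^aR_iJ^{-r}.
$$
Together with \eqref{e:rows}, this gives the same bound for the second term. By \eqref{e:upper}, the coordinate $(\ell,j)$ of $U_k$ has second moment at most $Cj^{-2a}$. So by Jensen's inequality the third term is at most
$$
C\log N+C\sum_{j\ell^2\le J}\log\Big(1+C\exp\sqrt{J/(j\ell^2)}\Big)\le C\log N+C\sum_{j\ell^2\le J}\sqrt{J/(j\ell^2)}\le C(\log N+J).
$$
Truncation to $[-\Lambda,\Lambda]$ does not increase the errors. Hence
\begin{equation}\label{e:expert}
E'\sum_{k\in\cK}(f_{kiJ}-\mu_{ki})^2\le C\big(Ni^{2a}R_i^2J^{-2r}+J+\log N\big),\qquad J\in\cJ .
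\end{equation}

\emph{Aggregation.} The minimum over $\cJ$ of the left side of \eqref{e:expert} is bounded by the right side for every real $J\ge1$, with a larger $C$. For $J\le N$ this follows by rounding. For $J>N$ we use \eqref{e:expert} with $s'=0$ and $J=1$, which by \eqref{e:rows} gives the bound $CN$. Now Lemma~\ref{l:agg} and $\sum_i i^{-2a}<\infty$ yield
\begin{equation}\label{e:total}
\sum_{i\le N}i^{-2a}E'\sum_{k\in\cK}\sum_J\pi_{kiJ}(f_{kiJ}-\mu_{ki})^2\le CN\cE_N .
\end{equation}
Since $\|(I-P_N)g_k\|^2\le CN^{-2a}\le C\cE_N$, convexity gives $E'V_N\le C\cE_N$.

\emph{The operators.} Both $\pi_{kiJ}$ and $\hat\theta^{kiJ}$ are $\cF_{k-L-1}$-measurable. The variable $Z=\ip{\hat\theta^{kiJ}}{U_k}-\mu_{ki}$ has the form required in Lemma~\ref{l:probe}, with $\theta=\hat\theta^{kiJ}-\theta^i$. Moreover $(f_{kiJ}-\mu_{ki})^2\ge\min(Z^2,\Lambda^2/4)$. The map $\Pi$ is the metric projection onto a ball that contains $\theta^i_\ell$, so
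$$
\|\Pi(\hat\theta_\ell^{kiJ})-\theta_\ell^i\|_{-a}\le C\min\big(\|\hat\theta_\ell^{kiJ}-\theta_\ell^i\|_{-a},\ \Lambda\big).
$$
The coordinates $i>N$ contribute
$$
\sum_{i>N}\|\psi_\ell^*e_i\|_{-a}^2=\sum_jj^{-2a}\|(I-P_N)\psi_\ell e_j\|^2\le CN^{-2a}.
$$
Lemma~\ref{l:probe}, \eqref{e:total} and convexity therefore give
$$
E'\sum_{k\in\cK}1_{G_k}\sum_{\ell\le L}\|\tilde\psi_{k\ell}-\psi_\ell\|_{\cS,-a}^2\le CN\cE_N .
$$
We apply Markov's inequality twice. Except with probability $5L\tau(x)$, the event $G_k$ fails for at most a fifth of the $k\in\cK$. Except with probability $C/y$, on $\Omega_0$ at most a fifth of the $k\in\cK$ have both $G_k$ and a squared error exceeding $y\cE_N$. In the remaining case more than half of the points of Step 4 lie within distance $\Delta=C(y\cE_N)^{1/2}$ of $(\psi_1,\dots,\psi_L)$. The selected ball then has radius at most $2\Delta$ and contains one of these points. So its center has error at most $3\Delta$. Letting first $y$ and then $x$ tend to infinity completes the proof.
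\end{proof}

\begin{Lemma}\label{l:select}
Let $s>0$, $b\ge0$, $r=s+a+b$ and $J_*=\lceil N^{1/(2r+1)}\rceil$. Suppose that $\|A\|_{\cS,s}\le M$, and that $T$ satisfies the two-sided bound in \eqref{e:link} in place of $\alpha$. Suppose that $\|\cdot\|_{-\hat a}$ and $\|\cdot\|_{-a}$ are equivalent with constant $y$, and that
$$
\|\tilde T-T\|_{\cS,-a}+\|\tilde Q-AT\|_{\cS,-a}\le yJ_*^{-r}.
$$
Then $\|\mathcal R(\tilde Q,\tilde T)-A\|_\cS\le C(y)J_*^{-s}$ for $N\ge N(y)$.
\end{Lemma}

\begin{proof}
We have $\|A(I-P_{J_*})T\|_{\cS,-a}\le M^2J_*^{-r}$ and $J_*/N\asymp J_*^{-2r}$. So the criterion \eqref{e:select} is at most $CJ_*^{-2r}$ at $(AP_{J_*},J_*)$. A minimizer $(\hat A,\hat J)$ thus satisfies $\hat J\le CJ_*$ and $\|\tilde Q-\hat A\tilde T\|_{\cS,-a}\le CJ_*^{-r}$. With $\Delta=\hat A-A$,
$$
\Delta T=(\hat A\tilde T-\tilde Q)+(\tilde Q-AT)-(A+\Delta)(\tilde T-T).
$$
Hence $\|\Delta\|_{\cS,-a-b}\le M\|\Delta T\|_{\cS,-a}\le CJ_*^{-r}(1+\|\Delta\|_\cS)$. For $J=\max(\hat J,J_*)$ we obtain
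$$
\|\Delta\|_\cS\le J^{a+b}\|\Delta\|_{\cS,-a-b}+\|A(I-P_J)\|_\cS\le CJ_*^{-s}(1+\|\Delta\|_\cS).
$$
Since $CJ_*^{-s}\le1/2$ for large $N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arch}]
Use Proposition~\ref{p:key} with $s'=s$. By Minkowski's inequality,
$$
\Big(\sum_iR_i^2\Big)^{1/2}\le\sum_\ell\ell^{2r}\rho^{-\ell}\|\psi_\ell\|_{\cS,s}\le C .
$$
Taking $J=N^{1/(2r+1)}$ for all $i$ gives $\cE_N\le CN^{-2r/(2r+1)}$. This is the bound for $V_N$. The bound for $\hat\psi_\ell$ follows from Lemma~\ref{l:select} with $A=\psi_\ell$, $T=\tilde T=I$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:garch}]
Use Proposition~\ref{p:key} with $s'=s+b$, so that $r=s+a+b$. By \eqref{e:link}, $\|\beta\alpha\|_{\cS,s+b}\le M^2$. Hence $\|\psi_\ell\|_{\cS,s+b}\le C\rho_0^\ell$ for $\ell\ge2$. The operator $\psi_1=\alpha$ is rougher, and we only have $\|\alpha^*e_i\|_{s+b}\le Mi^s$. Thus $R_i\le Ci^s+R_i'$ with $\sum_i(R_i')^2\le C$.

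We compensate by letting $J$ grow with $i$, which is affordable because the noise in coordinate $i$ is small. Choose $z$ with $(s+1/2)/r<z<1$, and take $J=J_*i^z$ in the $i$-th term of $\cE_N$. Then
$$
\cE_N\le CJ_*^{-2r}\Big(1+\sum_ii^{2s-2rz}\Big)+\frac{J_*}N\sum_ii^{z-2a}+\frac{\log^3N}N\le CJ_*^{-2r},
$$
where we used $a\ge1$. Now apply Lemma~\ref{l:select} with $A=\beta$, $T=\alpha$, $\tilde T=\tilde\psi_1$ and $\tilde Q=\tilde\psi_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
We take $\delta=1$, zero initial values, and $\eta_k$ as in Proposition~\ref{p:innov}(ii). Let $\varepsilon_k$ be $\eta_k^{1/2}$ times an independent random sign. The signs carry no information.

\emph{The models.} Put $r=s+a$ for the first two bounds and $r=s+a+b$ for the third, and let $J=\lceil N^{1/(2r+1)}\rceil$. For $\omega\in\{-1,1\}^J$ and a small constant $0<c_1\le1$ define
$$
f_\omega=c_1J^{-s-1/2}\sum_{j=1}^J\omega_je_{J+j}.
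$$
The sum has derivative $O(J^2)$. Hoeffding's inequality on a grid of $J^2$ points shows that it is uniformly $O(\sqrt{J\log J})$ for at least half of all $\omega$. For these $\omega$ and large $N$ we have $\sup|f_\omega|\le1/2$. A Hamming ball of radius $J/4$ contains at most the fraction $e^{-J/8}$ of all $\omega$. So a greedy choice gives a set $\Omega$ of at least $e^{J/8}/2$ such vectors with mutual distances at least $J/4$. For distinct $\omega,\omega'\in\Omega$ and $f=f_\omega-f_{\omega'}$,
\begin{equation}\label{e:packing}
\|f_\omega\|_s\le C,\qquad\|f\|\ge c_1J^{-s},\qquad c\,c_1J^{-r}\le\|f\|_{s-r}\le2c_1J^{-r}.
\end{equation}
Let $c_2>0$ and put $w_k=(c_2/2)\int\eta_k$. By Jensen's inequality $w_k$ has negative moments of all orders. The number $\chi=(Ew_k^{-2})^{1/2}$ is proportional to $1/c_2$. Put $c_3=\min(\rho_0,1/(2\chi))$. The two families are
\begin{align*}
&\text{ARCH:}&&\alpha(t,u)=c_2(1+f_\omega(u)),&&\beta=0,\\
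&\text{GARCH:}&&\alpha(t,u)=c_2\Big(1+2\sum_jj^{-b}+\sum_jj^{-b}e_j(t)e_j(u)\Big),&&\beta(t,u)=c_3(1+f_\omega(u)).
\end{align*}
In the second family $\alpha$ is diagonal with eigenvalues of order $j^{-b}$, so \eqref{e:link} holds, and $\beta^\ell=c_3^{\ell-1}\beta$. Assumption~\ref{a:main}(b) and the smoothness conditions hold in both families, uniformly in $\omega$ and $N$.

Let $P_\omega$ be the law under $\omega$, let $h_k^\omega$ be the volatility computed from the data with parameter $\omega$, and put $m_k=\inf h_k^\omega$. In both families $\alpha\ge c_2/2$ and $\beta$ has constant functions as values. Also $\|\alpha X\|_a\le Cc_2\int X$ for $X\ge0$, because $b>a+1/2$. Hence, under $P_\omega$ and for every $\omega'$,
\begin{equation}\label{e:harnack}
\|h_k^{\omega'}\|_a\le C\inf h_k^{\omega'},\qquad\inf h_k^{\omega'}\ge w_{k-1}\cdots w_{k-\ell}\,m_{k-\ell},\quad1\le\ell<k .
\end{equation}

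If $c_2$ is small, then so is $c_3$, and $\|h_{k+1}\|\le1+C(c_2\|X_k\|+c_3\|h_k\|)$ shows that $E\|h_k\|^2$ and $E\|X_k\|^2$ are bounded. So (S) holds, and $E(D_k/m_k)\le ED_k\le C$. If $c_2$ is so large that $\chi<1$, then $E\log w_k>0$, and (E) follows from \eqref{e:harnack}. In this case
$$
E(D_k/m_k)\le1+C\sum_{\ell=1}^{k-1}\rho^\ell E\frac{\|\eta_{k-\ell}\|}{w_{k-1}\cdots w_{k-\ell}}\le C .
$$
We fix $c_2$ in either way. Then Assumption~\ref{a:main}(c) holds with $\tau(x)=M/x$ for large $M$, and the families lie in $\cP_s$ and $\cG_{s,b}$, respectively.

\emph{The divergences.} The difference $d_k=h_k^\omega-h_k^{\omega'}$ is a constant function, and $d_1=0$. In the ARCH family $d_k=c_2\ip{f}{X_{k-1}}$. In the GARCH family $d_k=c_3d_{k-1}+c_3\ip{f}{h_{k-1}^\omega}$. As $f$ is orthogonal to constants, this gives
$$
d_k=\sum_{\ell=2}^{k-1}c_3^{\ell-1}\ip{\alpha^*f}{X_{k-\ell}}.
$$
We have $\log h_k^\omega-\log h_k^{\omega'}=d_k\int_0^1(h_k^{\omega'}+zd_k)^{-1}dz$. So Lemma~\ref{l:sobolev}(iii) and \eqref{e:harnack} give
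$$
\|\log h_k^\omega-\log h_k^{\omega'}\|_a\le C|d_k|/(w_{k-1}m_{k-1}).
$$
For $g\in\cH$ and $\ell\ge1$ we use \eqref{e:harnack}, independence, the Cauchy--Schwarz inequality and the fourth moment bound of Proposition~\ref{p:innov} to get
$$
E_\omega\Big(\frac{\ip{g}{X_{k-\ell}}}{w_{k-1}m_{k-1}}\Big)^2\le\chi^{2\ell-2}E_\omega\Big(\frac{\ip{gh^\omega_{k-\ell}/m_{k-\ell}}{\eta_{k-\ell}}}{w_{k-\ell}}\Big)^2\le C\chi^{2\ell-2}\|g\|_{-a}^2 .
$$
Since $c_3\chi\le1/2$, in both families $E_\omega\|\log h_k^\omega-\log h_k^{\omega'}\|_a^2\le C\|f\|_{s-r}^2$.

Given the past, $\log X_k$ is Gaussian with covariance $K_a$, whose Cameron--Martin norm is $\|\cdot\|_a$. By the chain rule and \eqref{e:packing}, the Kullback--Leibler divergence satisfies
$$
\mathrm{KL}(P_\omega,P_{\omega'})=\frac12\sum_{k\le N}E_\omega\|\log h_k^\omega-\log h_k^{\omega'}\|_a^2\le Cc_1^2NJ^{-2r}\le Cc_1^2J .
$$
Choose $c_1$ small. By Fano's inequality (Tsybakov~\cite[Chapter 2]{tsybakov}), every estimator $\hat\omega$ has
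\begin{equation}\label{e:fano}
\max_{\omega\in\Omega}P_\omega(\hat\omega\ne\omega)\ge1-\frac{Cc_1^2J+\log2}{\log|\Omega|}\ge\frac34
\end{equation}
for large $N$. By \eqref{e:packing} the kernels to be estimated are at distance at least $cJ^{-s}$ from each other. Rounding an estimator to the nearest of them proves the first and the third bound.

\emph{The forecasts.} In the ARCH family $h_k$ is constant in $t$. If day $k-1$ is good, then by \eqref{e:Dprop}
$$
|d_k|/D_k\ge c_2|\ip{f}{\eta_{k-1}}|/(x+\|\eta_{k-1}\|).
$$
By Assumption~\ref{a:main}(a) and \eqref{e:packing}, this exceeds $cJ^{-r}$ with conditional probability at least $1/(2M)$. Choose $x$ with $\tau(x)\le1/32$. Then half of the days $k-1$, $k\in\cK$, are good except with probability $1/16$. We apply \eqref{e:azuma} for each of the at most $2^J=e^{o(N)}$ values of $\omega'$. With $P_\omega$-probability at least $7/8$ we obtain
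$$
\frac1N\sum_{k\in\cK}\frac{\|h_k^\omega-h_k^{\omega'}\|^2}{D_k^2}\ge c_4J^{-2r}\qquad\text{for all }\omega'\ne\omega,
$$
with some $c_4>0$. Given any forecasts, let $\hat\omega$ minimize $\sum_{k\in\cK}\|\hat h_k-h_k^{\omega'}\|^2/D_k^2$ over $\omega'\in\Omega$. On the event above, $V_N<c_4J^{-2r}/4$ implies $\hat\omega=\omega$. By \eqref{e:fano}, $P_\omega(V_N\ge c_4J^{-2r}/4)\ge5/8$ for some $\omega$.
\end{proof}

\end{document}
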